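\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathcal A}
\newcommand{\rex}{\rho^{ex}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}

\begin{document}
\title[Full robustness in the plane]{Regular polygons and the full robustness of plane convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full robustness of a homogeneous plane convex body is the least relative area that must be cut off so that the remainder has fewer equilibrium points with respect to its own center of gravity. Domokos and L\'angi proved that regular polygons are extremal if the reference point is kept fixed during the truncation, and conjectured the same for full robustness. We prove their conjecture for all sufficiently large $n$: among plane convex bodies with $n$ stable points, only the regular $n$-gon has maximal full robustness. For every $n\geq 4$ we also compute the robustness of the regular $n$-gon, and show that it exceeds that of any other $n$-gon with $n$ stable points. The conjecture remains open for finitely many $n$.
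\end{abstract}
\maketitle

\section{Introduction}

Homogeneous convex bodies can be classified by the numbers of their static equilibria. In the plane, the class $\{n\}$ of bodies with $n$ stable points is nonempty exactly if $n\geq2$ \cite{DPR}; for the classes in space see \cite{VD}. Motivated by the abrasion of pebbles, Domokos and L\'angi \cite{DL} asked how much material has to be removed from a body before it loses an equilibrium. They called the relative size of the smallest such truncation the \emph{(full) robustness} of the body, and denoted its supremum over $\{n\}$ by $\rho_n$.

A truncation changes both the boundary and the center of gravity. In \cite{DL} the two effects were studied separately. If the reference point is frozen, one obtains \emph{external} robustness, and by \cite[Theorem 1]{DL} its maximum over $\{n\}$, for $n\geq3$, is
\[
\rex_n=\frac{\tan\frac\pi n-\frac\pi n}{n\tan\frac\pi n},
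\]
attained only by regular $n$-gons. The same polygons are extremal if only the reference point moves \cite[Theorem 2]{DL}. Conjecture 1 of \cite{DL} states that for $n\geq3$ they maximize full robustness as well. Work on these notions is surveyed in \cite{LV}. We know of no earlier proof of the conjecture for any $n$.

We prove the conjecture, with uniqueness of the maximizer, for all $n\geq n_0$, where $n_0$ is an absolute constant. For these $n$ we obtain
\[
\rho_n=q_n^2\,\rex_n,\qquad\text{where $q_n$ is the smallest positive root of}\quad q=1+\frac{\sin^2\frac\pi n}{3n}\,q^3 .
\]
We also show that $q_n^2\rex_n$ is the robustness of the regular $n$-gon for every $n\geq4$, and that the conjecture holds for these $n$ within the family of $n$-gons. We do not compute $n_0$, and do not settle the conjecture for $3\leq n<n_0$.

The main obstacle is that new equilibria appear when the reference point crosses the evolute of the boundary (cf. \cite{AHW}), and the evolute may pass arbitrarily close to the center of gravity. In \cite{DHL} the motion of the center of gravity is cancelled by an auxiliary truncation. This is too expensive for a sharp estimate. We let the center move, remove the new equilibria, and show that their cost is outweighed by the deviation of the body from a polygon. From \cite{DL} we borrow the decomposition into sectors, the comparison of a sector with a right kite, the convexity argument for the angles of the kites, and the alternation argument used in the lower bound.

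Section~\ref{sec:notations} fixes the notation, and Section~\ref{sec:truncations} describes our truncations. Polygons are treated in Section~\ref{sec:polygons} and general bodies in Section~\ref{sec:full}. Section~\ref{sec:remarks} discusses what remains open.

\section{Basic notations}\label{sec:notations}

We write $o$ for the origin, $\B$ for the closed unit disc, $e(\theta)=(\cos\theta,\sin\theta)$, and $G(K)$ for the center of gravity of $K$. We use Minkowski's theorem that $-K\subseteq2K$ if $K$ is a plane convex body with $G(K)=o$ (cf. \cite{BF}).

Let $K$ be a plane convex body with piecewise smooth boundary. A point $x\in\bd K$ is an \emph{equilibrium point} if the line through $x$ perpendicular to $x-G(K)$ supports $K$. As in \cite{DL}, it is \emph{nondegenerate} if either $\bd K$ is smooth at $x$ and the distance from $G(K)$ has nonzero second derivative there, or $x$ is a nonsmooth point at which both one-sided tangents make acute angles with $G(K)-x$. If all equilibria are nondegenerate, they are the local minima (\emph{stable points}) and the local maxima (\emph{unstable points}) of the distance from $G(K)$. The class $\{n\}$ consists of such bodies with $n$ stable points.

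\begin{defn}[\cite{DL}]
The \emph{full robustness} of $K\in\{n\}$ is
\[
\rho(K)=\inf\left\{\frac{\area(K\setminus K')}{\area(K)}: K'\subset K,\ K'\in\{n'\}\text{ for some }n'<n\right\},
\]
and $\rho_n=\sup\{\rho(K):K\in\{n\}\}$.
\end{defn}

From now on $n\geq4$ and $\alpha=\pi/n$. We normalize every $K\in\{n\}$ so that $G(K)=o$ and its area is $A=n\tan\alpha$. Then a regular $n$-gon has inradius $1$. Since $\sin^2\alpha/(3n)\leq1/24$, we have $1<q_n<1.05$. We set
\[
\sigma_n=q_n^2\rex_n<0.06,\qquad Z=\sigma_nA=q_n^2(\tan\alpha-\alpha).
\]

Let $W$ be an angular region with apex $v$, whose outer normals enclose the angle $2\gamma\in(0,\pi)$. The inscribed circle of radius $t$ touches the sides at distance $t\tan\gamma$ from $v$, and cuts off a compact region $C(t)$ containing $v$. This region grows with $t$. It contains every triangle cut off from $W$ whose sides at $v$ are not longer than $\frac12t\tan\gamma$. If $w$ is the unit vector pointing from $v$ along one of the sides, we put
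\[
\tau(x)=\langle x-v,w\rangle\cot\gamma .
\]
Then $\tau\leq t$ on $C(t)$. Subtracting a circular sector from a kite, we find that the first moment of $C(t)$ about the center of the circle points towards $v$ and has length $\frac13t^3\sin\gamma\tan^2\gamma$, and that
\begin{equation}\label{eq:corner}
\area C(t)=t^2(\tan\gamma-\gamma),\qquad \int_{C(t)}(t-\tau)=Ak(\gamma)t^3,
\end{equation}
where $k(\gamma)=\sin^2\gamma\tan\gamma/(3A)$.

Let $s_j=r_je(\nu_j)$ be the stable points of $K\in\{n\}$ in counterclockwise order, with cyclic indices. The \emph{sector} $K_j$ is the part of $K$ with polar angles in $I_j=[\nu_j,\nu_{j+1}]$. We denote its angle by $2\alpha_j$, its area by $A_j$, and its unstable point by $u_j$. We put
\[
X_j=\{x\in K_j:|x|>\max\{r_j,r_{j+1}\}\}.
\]
If $\alpha_j<\pi/2$, the tangent lines at $s_j$ and $s_{j+1}$ bound an angular region $W_j\supset K$ with apex $v_j$. Let $\tau_j$ be the function $\tau$ of that side of $W_j$ for which $\tau(o)$ is smaller, and set
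\[
t_j=\tau_j(o),\qquad C_j=C(t_j)\subset W_j,\qquad d_j=\area(C_j\setminus K).
\]

\begin{lem}\label{lem:kite}
\textup{(a)} Assume that the orthogonal projections $f,f'$ of $p\in\inter W$ on the sidelines of $W$ lie on the sides. Then every point of the quadrangle $pfvf'$ that is farther from $p$ than both $f$ and $f'$ lies in $C(\tau(p))$, for either choice of $w$.

\textup{(b)} If $\alpha_j\leq\pi/4$, then $X_j\subset C_j$, $t_j\leq\min\{r_j,r_{j+1}\}$ and $A_j\geq t_j^2\tan\alpha_j-d_j$.
\end{lem}

\begin{proof}
Let $|f-p|\geq|f'-p|$. Then $|f-v|\leq|f'-v|$, so we may assume that $w$ points towards $f$. The inscribed circle touching at $f$ has radius $\tau(p)$ and center $p'\in[p,f]$, and it touches the other side at a point $f''\in[v,f']$. The quadrangle is the union of $C(\tau(p))$, a sector of this circle, and the trapezoid $pp'f''f'$. The last two lie in $p+|f-p|\B$, which proves (a).

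For $p=o$ and $W=W_j$ we obtain $X_j\subset C_j$ and $|f'|=t_j+(|f|-t_j)\cos2\alpha_j\geq t_j$. Thus $|f'|\B$ is a union of discs of radius $t_j$ contained in $W_j$, and does not overlap $C_j$. Its part with polar angles in $I_j$ belongs to $K_j$. Hence $A_j\geq\alpha_jt_j^2+\area(C_j\cap K)$, which is the last inequality.
\end{proof}

\section{Truncations with a moving reference point}\label{sec:truncations}

We call a function on an interval \emph{quasiconvex} if it is first nonincreasing and then nondecreasing; either part may be missing.

\begin{defn}\label{defn:L}
Let $K_0$ be a plane convex body, $\A\subset\bd K_0$ a finite set of at least two points, called \emph{anchors}, and $p\in\inter K_0$. Let $r$ be the radial function of $K_0$ about $p$. On each interval $[\theta',\theta'']$ between the directions of consecutive anchors put
\[
\tilde r(\theta)=\max\Big\{\min_{[\theta',\theta]}r,\ \min_{[\theta,\theta'']}r\Big\}.
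\]
We denote by $L(K_0,\A,p)$ the set with radial function $\tilde r$ about $p$. The components of $K_0\setminus L(K_0,\A,p)$ are called \emph{caps}.
\end{defn}

The function $\tilde r$ is continuous in $(p,\theta)$, quasiconvex between consecutive anchors, and equal to $r$ at the anchors. It is constant on each component of $\{\tilde r<r\}$. Thus each cap is bounded by an arc of $\bd K_0$ and a circular arc centered at $p$, with common endpoints. At each of its boundary points, $L(K_0,\A,p)$ is either supported by a supporting line of $K_0$ or locally bounded by such a circular arc. It is therefore convex, by Tietze's theorem that a connected open set with a local supporting line at each boundary point is convex (cf. \cite{Valentine}).

\begin{lem}\label{lem:fixed}
Let $K\in\{n\}$, let $K_0\subseteq K$ and $D\subset\inter K_0$ be convex bodies, and let $L(p)=L(K_0,\A,p)$, where $\A$ has at most $n-1$ points. If $G(L(p))\in\inter D$ for all $p\in D$, then there is a point $p\in D$ with $G(L(p))=p$ and
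\[
\rho(K)A\leq\area(K\setminus L(p)).
\]
\end{lem}

\begin{proof}
Let $V_N$ be convolution with the normalized kernel $(1+\cos\theta)^N$. By a theorem of P\'olya and Schoenberg \cite{PS}, $V_Nf$ has no more sign changes on the circle than $f$, for any integrable $f$. Put $g=1/\tilde r$, and let $L_N(p)$ have radial function $1/V_Ng$ about $p$. Since $g''+g$ is a nonnegative measure, not concentrated at one point, $L_N(p)$ is a convex body with analytic boundary of positive curvature. Since $g'$ has at most $2(n-1)$ sign changes, the radial function of $L_N(p)$ has at most $n-1$ strict local minima.

We have $L_N(p)\to L(p)$ uniformly on $D$. For large $N$, Brouwer's theorem gives $p_N\in D$ with $G(L_N(p_N))=p_N$. Along a subsequence $p_N\to p$, and then $G(L(p))=p$.

It remains to remove degenerate equilibria from $L_N(p_N)$. If this body is a disc, replace it by a nearby ellipse. Otherwise the cube $f$ of its radial function has finitely many critical points. At one where $f'(\theta)\sim a(\theta-\theta_0)^l$ with $l\geq2$, add to $f$ a cutoff of $\varepsilon a(\theta-\theta_0)$ if $l$ is even, and of $\varepsilon a(\theta-\theta_0)^2$ if $l$ is odd. Then restore the linear condition $\int f(\theta)e(\theta)\,d\theta=0$ by adding multiples of two fixed bump functions, which have linearly independent moments and are supported away from the critical points. For small $\varepsilon>0$ this gives a body in some class $\{n'\}$, $n'<n$, as close to $L_N(p_N)$ as we wish. These bodies tend to $L(p)\subseteq K$, so homothetic copies of them, with ratios tending to $1$, lie in $K$.
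\end{proof}

\begin{lem}\label{lem:pieces}
Assume that $r_0\B\subset K_0$, that $|x|$ is quasiconvex on each arc of $\bd K_0$ between consecutive anchors, and that $|p|\leq\delta\leq\varepsilon r_0$ with $\varepsilon$ small. On each of these arcs fix a point nearest to $o$, and cut the caps into \emph{pieces} by the rays from $o$ through these points. If a piece subtends the angle $\ell$ at $o$ and its circular arc has radius $b$, then $|x|=(1+O(\varepsilon))b$ on it, and its area is at most
\[
(1+O(\varepsilon))\,\delta b\ell^2/2 .
\]
\end{lem}

\begin{proof}
Let $r$ and $\bar r$ be the radial functions, about $o$, of $K_0$ and of the circle. Then $|\bar r-b|\leq\delta$ and $|\bar r'|\leq(1+O(\varepsilon))\delta$. The piece lies between their graphs over an interval on which $r$ is monotone. The end $\theta_0$ of this interval at which $r$ is largest is an end of the cap, so $r(\theta_0)=\bar r(\theta_0)$. Hence
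\[
0\leq r(\theta)-\bar r(\theta)\leq\bar r(\theta_0)-\bar r(\theta)\leq(1+O(\varepsilon))\delta|\theta-\theta_0|,
\]
and we integrate in polar coordinates.
\end{proof}

\section{Full robustness of polygons}\label{sec:polygons}

This section is devoted to the following result.

\begin{thm}\label{thm:polygons}
Let $n\geq4$, and let $K\in\{n\}$ be an $n$-gon. Then $\rho(K)\leq q_n^2\rex_n$, and equality holds exactly if $K$ is regular.
\end{thm}

For $0<\gamma<\pi/2$ we put
\[
z(\gamma)=\sqrt{\frac{Z}{\tan\gamma-\gamma}},\qquad \Psi(\gamma)=\big(z(\gamma)-k(\gamma)z(\gamma)^3\big)^2\tan\gamma .
\]

\begin{lem}\label{lem:psi}
We have $k(\gamma)z(\gamma)^2\leq\sigma_n$. The function $\Psi$ is decreasing and strictly convex, and $\Psi(\alpha)=\tan\alpha$.
\end{lem}

\begin{proof}
The last claim holds since $z(\alpha)=q_n$ and $k(\alpha)=\sin^2\alpha/(3n)$. Put $\sigma=\sigma_n$, $g=1-\gamma\cot\gamma$ and $H=3g/\sin^2\gamma$. Then
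\[
kz^2=\sigma/H,\qquad \Psi=Z(1-\sigma/H)^2/g,\qquad g''=2g/\sin^2\gamma .
\]
The power series $g=\gamma^2/3+\cdots$ and $H=1+\cdots$ have nonnegative coefficients. Hence $\gamma g'/g\geq2$, $H\geq1$ and $H''\geq0$, and $\gamma H'/H$ increases from $0$ to its value $\pi^2/4$ at $\pi/2$. Using $\sigma<0.06$, we obtain
\begin{align*}
-\gamma(\log\Psi)'&=\frac{\gamma g'}{g}-\frac{2\sigma}{H-\sigma}\cdot\frac{\gamma H'}{H}>1.68,\\
\gamma^2(\log\Psi)''&\geq\Big(\frac{\gamma g'}{g}\Big)^2-\frac{2\gamma^2}{\sin^2\gamma}-\frac{4\sigma}{(1-\sigma)^2}\Big(\frac{\gamma H'}{H}\Big)^2>4-4.94-1.66 .
\end{align*}
Thus $\Psi'<0$ and $\gamma^2\Psi''/\Psi>1.68^2-2.6>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
\emph{Step 1}, the upper bound. Every side of $K$ contains a stable point, and the vertices are the points $v_j$. Fix $i$, and write $z=z(\alpha_i)$, $k=k(\alpha_i)$. We claim that
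\begin{equation}\label{eq:claim}
\rho(K)A\leq t^2(\tan\alpha_i-\alpha_i)\quad\text{if}\quad 0<t\leq1.01z\ \text{ and }\ t_i<t-kt^3 .
\end{equation}
Take as anchors all vertices but $v_i$, and let $D=\{p\in\frac12K:\tau_i(p)\leq t\}$. For $p\in D$ put $L=L(K,\A,p)$ and $R=K\setminus L$. The distance from $p$ is quasiconvex on each side of $K$. So $R$ is empty unless the projections of $p$ lie on the sides of $W_i$, and in that case $R\subset C(t)$ by Lemma~\ref{lem:kite}(a). In particular, $\area R<0.07A$. Since $G(L)=-\int_Rx\,dx/\area L$ and $-K\subseteq2K$, we have $G(L)\in\frac14K$. Furthermore, by \eqref{eq:corner},
\[
(\tau_i(G(L))-t)\area L=A(t_i-t)+\int_R(t-\tau_i)\leq A(t_i-t+kt^3)<0 .
\]
Thus $G(L)\in\inter D$, and Lemma~\ref{lem:fixed} yields \eqref{eq:claim}.

If $t_i^2\tan\alpha_i<\Psi(\alpha_i)$ for some $i$, then \eqref{eq:claim} applies with some $t<z$, and $\rho(K)<\sigma_n$. Otherwise, since $K_j$ contains a kite of area $t_j^2\tan\alpha_j$,
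\[
A=\sum_jA_j\geq\sum_jt_j^2\tan\alpha_j\geq\sum_j\Psi(\alpha_j)\geq n\Psi(\alpha)=A .
\]
Then each $K_j$ is a kite with $r_j=r_{j+1}$ and $\alpha_j=\alpha$, so $K$ is regular. In this case $t_i=z-kz^3$. As $3kz^2<1$, we may let $t$ decrease to $z$ in \eqref{eq:claim}, and obtain $\rho(K)\leq\sigma_n$.

\emph{Step 2}, the lower bound. Let $K$ be regular, let $K'\subset K$ have fewer than $n$ stable points, and put $R=K\setminus K'$, $p=G(K')$. We show that $\area R\geq Z$. We may assume that $\area R<0.06A$. As $K\subset\sqrt2\B$, this gives $|p|<0.091$.

Let $a_j$ be the distance of $p$ from the sideline with normal $e(\nu_j)$. The radial function of $K'$ about $p$ is at most $a_j$ at $\nu_j$. If it exceeded $\max\{a_j,a_{j+1}\}$ somewhere in each $I_j$, it would have $n$ local minima. So for some $i$ it is at most $a=\max\{a_i,a_{i+1}\}$ on $I_i$. It follows that
\begin{equation}\label{eq:support}
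\langle x-p,e(\theta)\rangle\leq a\qquad(x\in K',\ \theta\in I_i).
\end{equation}
Indeed, if the direction of $x-p$ is not in $I_i$, the left side is largest at an end of $I_i$.

Choose coordinates so that $I_i=[-\alpha,\alpha]$ and $p=(p_1,p_2)$ with $p_2\geq0$. Put $t=1-p_1\cos\alpha$. Then $a=t+p_2\sin\alpha<1.1$, and the circle of radius $t$ about $(p_1,0)$ cuts off a region $C=C(t)\subset K$ at $v_i$. By \eqref{eq:support}, a point $(p_1,0)+re(\theta)$ of $C\cap K'$ satisfies $t\leq r\leq t+p_2(\sin\alpha+\sin\theta)$. Hence
\[
\area(C\cap K')\leq2.2\,p_2\,\alpha\sin\alpha\leq2.2\cdot0.14\,p_2A .
\]
Let $k=k(\alpha)$, and define
\[
\lambda=\frac{2\sigma_n\cos\alpha}{q_n(1-3kq_n^2)}\in(0,0.14),\qquad \psi(x)=1+\lambda(x_1-p_1)+0.6x_2 .
\]
Then $\psi>0$ on $\sqrt2\B$. On $C$ we have $x_1-p_1\leq t/\cos\alpha$ and $x_2\leq t\sin\alpha$, so $\psi<1.7$ there. Therefore $\int_R\psi\geq\int_C\psi-0.53p_2A$. On the other hand, $G(K)=o$ and $G(K')=p$ give
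\[
\int_R\psi=\area R-\lambda Ap_1-0.6p_2\area K' .
\]
As $0.6\area K'>0.56A$, we obtain
\[
\area R\geq\int_C\psi+\lambda Ap_1=t^2(\tan\alpha-\alpha)+\frac{\lambda A}{\cos\alpha}(1+kt^3-t).
\]
The right side is a convex function of $t>0$. Its value at $q_n$ is $Z$, and its derivative vanishes there by the choice of $\lambda$. Thus $\area R\geq Z$.
\end{proof}

\section{Full robustness in the plane}\label{sec:full}

We now turn to arbitrary bodies and to the main result of the paper.

\begin{thm}\label{thm:main}
There is an integer $n_0$ such that $\rho(K)\leq q_n^2\rex_n$ for all $n\geq n_0$ and all $K\in\{n\}$. Equality holds exactly if $K$ is a regular $n$-gon.
\end{thm}

\begin{cor}
For $n\geq n_0$, Conjecture~1 of \cite{DL} is true, and
\[
\rho_n=q_n^2\rex_n=\Big(1+\frac{2\pi^2}{3n^3}+O(n^{-5})\Big)\rex_n .
\]
\end{cor}

In the rest of this section we consider, for each $n$ in an infinite set of integers, a body $K\in\{n\}$ with $\rho(K)\geq\sigma_n$. By Theorem~\ref{thm:polygons}, it suffices to show that $K$ is an $n$-gon if $n$ is large. Asymptotic notation refers to this sequence, and is uniform in the indices of the sectors and in the reference point $p$. We assume that $n$ is large, and $c$ denotes small positive absolute constants. Note that $A=\pi+o(1)$ and $Z=(1+o(1))\alpha^3/3$.

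The proof rests on two lemmas. The first gives the rough shape of $K$.

\begin{lem}\label{lem:rough}
We have $\alpha_j=o(1)$ and $\area X_j\geq(1-o(1))\alpha^3/3$ for all $j$, and $|x|=1+o(1)$ on $\bd K$.
\end{lem}

Together with Lemma~\ref{lem:kite}(b), this gives $t_j\leq1+o(1)$ and $t_j^2\alpha_j^3\geq(1-o(1))\alpha^3$. Hence $\alpha_j\geq(1-o(1))\alpha$ for all $j$. We call $K_j$ \emph{narrow} if $\alpha_j\leq1.01\alpha$, and \emph{wide} otherwise. For narrow sectors,
\begin{equation}\label{eq:narrow}
t_j\geq0.98,\qquad t_j\tan\alpha_j\geq0.99\alpha .
\end{equation}
We measure the deviation of $K$ from an $n$-gon by
\[
E=\alpha^{-2}\sum_{K_j\text{ narrow}}d_j+\sum_{K_j\text{ wide}}\alpha_j .
\]
Since $d_j=O(\alpha^3)$ for narrow sectors, $E=O(1)$.

\begin{lem}\label{lem:fine}
Let $K_i$ be narrow, $\A=\{u_j:j\neq i\}$ and $|p|\leq\alpha^3$. Then $K\setminus L(K,\A,p)$ is covered by $C(\tau_i(p))\subset W_i$ and a set of area $o(\alpha^3)E$.
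\end{lem}

We deduce the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_i$ be narrow, and write $\gamma=\alpha_i$, $z=z(\gamma)$, $k=k(\gamma)$. Let $\A$ be as in Lemma~\ref{lem:fine}, and put $L=L(K,\A,p)$ and $R=K\setminus L$. For $|p|\leq\alpha^3$ we have $\tau_i(p)=t_i+O(\alpha^2)$. Thus $\area R<\alpha^3$, and $|G(L)|\leq(1+o(1))\alpha^3/\pi$. By Lemma~\ref{lem:fixed} with $D=\alpha^3\B$, we may choose $p$ so that $G(L)=p$ and $\area R\geq Z$.

Put $t=\max\{\tau_i(p),t_i\}$. Since $C(t)\supseteq C_i$, Lemma~\ref{lem:fine} gives
\begin{equation}\label{eq:a}
z^2(\tan\gamma-\gamma)=Z\leq t^2(\tan\gamma-\gamma)-d_i+o(\alpha^3)E .
\end{equation}
If $t=\tau_i(p)$, then $\int_L(t-\tau_i)=0$, and so $A(t-t_i)=\int_R(t-\tau_i)$. Using \eqref{eq:corner}, Lemma~\ref{lem:fine}, and the bound $t-\tau_i=O(\alpha^{-1})$ on $K$, we obtain
\begin{equation}\label{eq:b}
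t_i\geq t-kt^3-o(\alpha^2)E .
\end{equation}
This is also true if $t=t_i$.

Both $t$ and $z$ lie in $[0.9,1.1]$. On this interval the derivative of $(t-kt^3)^2$ with respect to $t^2$ is $1+o(1)$, because $k=O(\alpha^3)$. Hence \eqref{eq:a} and \eqref{eq:b} yield
\[
t_i^2\tan\gamma\geq\Psi(\gamma)+(3+o(1))\gamma^{-2}d_i-o(\alpha)E .
\]
Let $T$ be the affine function tangent to $\Psi$ at $\alpha$. By Lemmas~\ref{lem:kite}(b) and~\ref{lem:psi},
\[
A_i\geq T(\alpha_i)+2\alpha^{-2}d_i-o(\alpha)E .
\]
For a wide sector, since $T$ is decreasing,
\[
A_j=(1+o(1))\alpha_j\geq\tan\alpha+\frac{\alpha_j}{200}\geq T(\alpha_j)+\frac{\alpha_j}{200}.
\]
We sum over all $n$ sectors. As $\sum_jT(\alpha_j)=n\tan\alpha=A$, the result is
\[
A\geq A+\Big(\frac1{200}-o(1)\Big)E .
\]
Thus $E=0$. All sectors are narrow and all $d_j$ vanish, so $K$ contains every $v_j$. Therefore $K$ is the $n$-gon with these vertices.
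\end{proof}

For Lemma~\ref{lem:rough} we need an elementary inequality. In its application, $m$ is the number of unstable points that we cut off.

\begin{lem}\label{lem:m}
For every $(\xi,\eta)\in[0,1]^2\setminus\{(0,0)\}$ there is an integer $m>2\pi\xi\eta$ such that
\begin{equation}\label{eq:m}
m(1-\xi)(1-\eta)^2+\frac{2\pi\eta\sqrt{\xi\eta}\,\big((1-\xi)(1-\eta)\big)^{3/2}}{1-2\pi\xi\eta/m}<1 .
\end{equation}
\end{lem}

\begin{proof}
Put $U=(1-\xi)(1-\eta)^2$ and $V=2\pi\xi\eta$, and let $N$ be the numerator of the fraction. If $U=0$, take $m=7$. Assume that $U>0$. With $s=\sqrt{\xi\eta}$ we have $(1-\xi)(1-\eta)\leq(1-s)^2$.

\emph{Case 1}, $V\leq1/3$. Take $m=1$. Since $N\leq2\pi\eta\,s(1-s)^3\leq\frac{27\pi}{128}\eta$, the left side of \eqref{eq:m} is at most $(1-\xi)(1-\eta)+0.995\eta<1$.

\emph{Case 2}, $V>1/3$. Then $s>0.23$ and $U<0.6<2V$. Choose $m\geq1$ with $m(m-1)\leq V/U\leq m(m+1)$. Then $\frac12\leq V/(m^2U)\leq2$. Since $UV\leq2\pi/27$, we have $V^2\leq2m^2UV<m^2$. Moreover,
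\[
mU+\frac Vm\leq\frac3{\sqrt2}\sqrt{UV}\leq\frac12+\frac94UV .
\]
As \eqref{eq:m} is equivalent to $mU+V/m+N-UV<1$, it suffices to show that $\frac54UV+N<\frac12$. By the Cauchy--Schwarz inequality,
\begin{align*}
\tfrac54UV+N&=2\pi\eta(1-\eta)^{3/2}\sqrt\xi(1-\xi)\Big(\tfrac54\sqrt{\xi(1-\eta)}+\sqrt{(1-\xi)\eta}\Big)\\
&\leq2\pi\eta(1-\eta)^{3/2}\sqrt{\xi(1-\xi)^2\big(1+\tfrac9{16}\xi\big)} .
\end{align*}
Here $\eta(1-\eta)^{3/2}<0.186$. The last radicand is at most $\frac4{27}(1+\frac9{16}\cdot0.38)<0.18$ for $\xi\leq0.38$, and it decreases for $\xi\geq0.38$. Finally, $2\pi\cdot0.186\sqrt{0.18}<0.496$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
Call $K_j$ \emph{large} if $\alpha_j>n^{-1/2}$, and \emph{small} otherwise. There are $O(\sqrt n)$ large sectors. We first show that their total area and total angle tend to zero. If not, then along a subsequence these quantities tend to $\pi\xi$ and $2\pi\eta$, where $(\xi,\eta)\neq(0,0)$. Take $m$ from Lemma~\ref{lem:m}, and put
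\[
\beta=\frac{2\pi\eta}{m},\qquad\Lambda_0=\frac{\beta\sqrt{\xi\eta}}{1-\beta\xi}.
\]
By \eqref{eq:m}, we can fix $\Lambda>\Lambda_0$ such that
\[
F:=m(1-\xi)(1-\eta)^2+m\Lambda\big((1-\xi)(1-\eta)\big)^{3/2}<1 .
\]

\emph{Step 1}, the choice of $m$ sectors. On the boundary arc of a small sector we have $r_j\cos2\alpha_j\leq|x|\leq r_j/\cos2\alpha_j$. Thus $A_j=(1+o(1))r_j^2\alpha_j$, and $\area X_j\leq(1+o(1))r_j^2\alpha_j^3/3$ by Lemma~\ref{lem:kite}(b). Summing over the small sectors,
\[
\sum r_j^2\alpha_j=\pi(1-\xi)+o(1),\qquad\sum\alpha_j=\pi(1-\eta)+o(1),
\]
and hence $\sum r_j\alpha_j\leq\pi\sqrt{(1-\xi)(1-\eta)}+o(1)$. H\"older's inequality for the three factors $r_j^2\alpha_j$, $\alpha_j$ and $\alpha_j+\Lambda r_j\alpha_j$ gives
\[
\sum\big(r_j^2\alpha_j^3(1+\Lambda r_j)\big)^{1/3}\leq\pi(F/m)^{1/3}+o(1).
\]
This sum has $n-O(\sqrt n)$ terms. Among the $3m$ smallest ones choose $m$ that belong to pairwise nonadjacent sectors. Let $X$ and $M$ be the sums of $\area X_j$ and of $r_j\area X_j$ over the chosen sectors. Then
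\begin{equation}\label{eq:XM}
X+\Lambda M\leq(F+o(1))Z .
\end{equation}

Let $r_0=\min_jr_j$, so that $r_0\B\subset K$ and $r_0=O(1)$. By Minkowski's theorem, $K$ lies in a strip of width $3r_0$. For a small sector, the shortest altitude of the triangle $os_js_{j+1}$ is $(2+o(1))r_j\alpha_j$, whence $r_j\alpha_j\leq2r_0$. Therefore $r_j\area X_j=O(r_0A_j\alpha_j)$, and $M=o(r_0)$.

\emph{Step 2}, the truncation. Let $K_0$ be obtained from $K$ by removing the $m$ chosen sets $X_j$, and let $\A_0$ consist of the other $n-m$ unstable points. Then $K_0=L(K,\A_0,o)$, so $K_0$ is convex. We add anchors that divide each large sector into parts whose angles are at most $1/m$ times the total angle of the large sectors. Since $\lceil y\rceil-1<y$ for all $y$, at most $m-1$ new anchors suffice. The resulting set $\A$ has at most $n-1$ points, and $|x|$ is quasiconvex between consecutive anchors.

For a small fixed $\varepsilon>0$ put
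\[
\delta=\frac{(1+\varepsilon)M}{\pi(1-\beta\xi)}=o(r_0).
\]
Let $|p|\leq\delta$ and $L=L(K_0,\A,p)$, and apply Lemma~\ref{lem:pieces}. A piece overlaps at most two sectors, at most one of them large. Write its angle as $\ell=\ell'+\ell''$, where $\ell'\leq\beta+o(1)$ is the part in a large sector and $\ell''=o(1)$. Comparing areas and angles, we have, summing over all pieces,
\[
\sum b^2\ell'\leq2\pi\xi+o(1),\qquad\sum\ell'\leq2\pi\eta+o(1),\qquad\sum b^2\ell=O(1).
\]
By the Cauchy--Schwarz inequality, $\sum b\ell'\leq2\pi\sqrt{\xi\eta}+o(1)$ and $\sum b\ell=O(1)$. Since $\ell^2\leq(\beta+o(1))\ell'+o(1)\ell$, Lemma~\ref{lem:pieces} yields
\[
\area(K_0\setminus L)\leq(\pi\beta\sqrt{\xi\eta}+o(1))\delta,\qquad\int_{K_0\setminus L}|x|\,dx\leq(\pi\beta\xi+o(1))\delta .
\]
In particular, $\area L=\pi+o(1)$, and
\[
|G(L)|\leq\frac{(1+o(1))M+(\pi\beta\xi+o(1))\delta}{\pi+o(1)}=\Big(\frac{1-\beta\xi}{1+\varepsilon}+\beta\xi+o(1)\Big)\delta<\delta .
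\]
If $(1+\varepsilon)\Lambda_0<\Lambda$, then Lemma~\ref{lem:fixed} with $D=\delta\B$ gives
\[
Z\leq\rho(K)A\leq X+((1+\varepsilon)\Lambda_0+o(1))M\leq X+\Lambda M .
\]
This contradicts \eqref{eq:XM}. Hence $\max_j\alpha_j=o(1)$.

\emph{Step 3}, the remaining statements. At a boundary point in $K_j$, the position vector and the outer normal both have their directions in $I_j$. So the logarithmic derivative of the radial function is $o(1)$. As $A=\pi+o(1)$, we obtain $|x|=1+o(1)$ on $\bd K$.

Finally, fix any $j$, and let $K_0=K\setminus X_j$, $\A=\{u_l:l\neq j\}$ and $\delta=\area X_j=o(1)$. For $|p|\leq\delta$ all pieces have angle $o(1)$, so their total area is $o(\delta)$. Thus $L=L(K_0,\A,p)$ satisfies $|G(L)|\leq(1+o(1))\delta/\pi$, and Lemma~\ref{lem:fixed} gives $Z\leq(1+o(1))\area X_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Let $K_j$ be narrow, and let $\omega$ be the angle between $u_j$ and $s_l$, where $l\in\{j,j+1\}$. Since $|u_j|\leq r_l/\cos\omega$, we have
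\[
(1-o(1))\alpha^3/3\leq\area X_j\leq\alpha_j(|u_j|^2-r_l^2)\leq\alpha_jr_l^2\tan^2\omega .
\]
This bounds both such angles from below, and their sum is at most $2.02\alpha$. Hence
\begin{equation}\label{eq:top}
0.57\alpha\leq\omega\leq1.45\alpha,\qquad|u_j|\geq r_l+c\alpha^2 .
\end{equation}
For every $j$, let $a_j=r_j-\langle p,e(\nu_j)\rangle$ be the distance of $p$ from the tangent line at $s_j$. Let $\mu_j$ be the minimum of $|x-p|$ on the boundary arc from $u_{j-1}$ to $u_j$. Put $L_1=L(K,\{u_1,\dots,u_n\},p)$ and $Y=\area(K\setminus L_1)$.

\emph{Step 1}, we show that $Y=o(\alpha^3)E$. Let $\ell_j$ be the measure of the set of directions in $I_j$ in which the ray from $p$ meets a cap of $K\setminus L_1$. A cap lies in two adjacent sectors, so its interval of directions from $p$ meets at most four of the intervals $I_j$. The angles that it subtends at $o$ and at $p$ have ratio $1+o(1)$. Thus, by Lemma~\ref{lem:pieces},
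\begin{equation}\label{eq:Y}
Y=O\Big(\alpha^3\sum_j\ell_j^2\Big).
\end{equation}
If $K_j$ is wide, then $\ell_j^2\leq4\alpha_j^2=o(1)\alpha_j$. For narrow $K_j$ we claim that
\begin{equation}\label{eq:tip}
\area(C_j\setminus L_1)\geq c\alpha\ell_j^2 .
\end{equation}

Let $h(\theta)=\max\{\langle x-p,e(\theta)\rangle:x\in L_1\}$, and let $h$ attain its maximum over $I_j$ at $\theta^*$. Let $\phi,\phi'$ be the angles that $v_j-p$ makes with $e(\nu_j)$ and $e(\nu_{j+1})$. Then $\phi+\phi'=2\alpha_j$, and $\phi,\phi'\geq0.9\alpha$ by \eqref{eq:narrow}. We first check that
\begin{equation}\label{eq:height}
h(\theta^*)\leq|v_j-p|-c\alpha\ell_j .
\end{equation}
If $\theta^*$ is an end of $I_j$, this follows from $h(\theta^*)\leq\max\{a_j,a_{j+1}\}\leq|v_j-p|\cos(0.9\alpha)$ and $\ell_j\leq2.02\alpha$. Otherwise $p+h(\theta^*)e(\theta^*)\in L_1$. Choose finitely many disjoint closed intervals in $I_j$, of total length at least $\ell_j/2$, consisting of directions that meet caps. On each of them $h$ is constant and $p+h(\theta)e(\theta)\in L_1$. By symmetry, we may assume that the part of $[\nu_j,\theta^*]$ not covered by them has length at most $\phi-\ell_j/4$. For each component of this part, with ends $\theta'<\theta''$, we have $h(\theta')\geq h(\theta'')\cos(\theta''-\theta')$. Multiplying these inequalities and using $\cos y\cos y'\geq\cos(y+y')$, we get
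\[
|v_j-p|\cos\phi=a_j\geq h(\nu_j)\geq h(\theta^*)\cos(\phi-\ell_j/4),
\]
which gives \eqref{eq:height}.

The direction of $v_j-p$ lies in $I_j$. By \eqref{eq:height}, the line perpendicular to $v_j-p$ at distance $c\alpha\ell_j$ from $v_j$ cuts off from $W_j$ a triangle that does not overlap $L_1$. Its sides at $v_j$ have lengths of order $c\ell_j$, and they enclose the angle $\pi-2\alpha_j$. For small $c$ it lies in $C_j$, by \eqref{eq:narrow}. This proves \eqref{eq:tip}.

The sets $C_j$ do not overlap, so summing \eqref{eq:tip} over the narrow sectors gives $c\alpha\sum\ell_j^2\leq\alpha^2E+Y$. Now \eqref{eq:Y} yields $Y\leq o(\alpha^3)E+O(\alpha^2)Y$, and hence $Y=o(\alpha^3)E$.

\emph{Step 2}, we show that $a_j-\mu_j\leq O(\alpha^3)E$ for all $j$. Assume that $\mu_j<a_j$, and let the minimum be attained at $x\in K_l$, where $l\in\{j-1,j\}$. If $K_l$ is wide and $\theta$ is the direction of $x$, then $|x|\geq r_j$ gives
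\[
\mu_j\geq\langle x-p,e(\theta)\rangle\geq r_j-\langle p,e(\theta)\rangle\geq a_j-2\alpha_l|p|,
\]
as required.

Let $K_l$ be narrow. By \eqref{eq:top}, $x\neq u_l$. Thus the line through $x$ perpendicular to $x-p$ supports $K$. The direction $\theta$ of its normal lies between those of $s_j$ and $u_l$, so $r_je(\theta)\in K$. With $\vartheta=|\theta-\nu_j|$, we obtain
\[
\mu_j\geq r_j-\langle p,e(\theta)\rangle\geq a_j-\alpha^3\vartheta .
\]
By \eqref{eq:top}, $\vartheta\leq1.45\alpha$ and $2\alpha_l-\vartheta\geq0.57\alpha$. By \eqref{eq:narrow}, $v_l$ lies beyond the supporting line, at distance at least
\[
a_j\cos\vartheta+0.98\alpha\sin\vartheta-\mu_j\geq\big(0.98\alpha-a_j\tan\tfrac\vartheta2\big)\sin\vartheta\geq\frac{\alpha\vartheta}{10}.
\]
The parallel line at distance $\alpha\vartheta/10$ from $v_l$ cuts off from $W_l$ a triangle that does not overlap $K$. One of its sides at $v_l$ has length $(1+o(1))\alpha/10$, and the length of the other is between $\vartheta/21$ and $0.3\alpha$. So the triangle lies in $C_l$, and $d_l\geq c\alpha^2\vartheta$. Thus $\vartheta=O(E)$, as required.

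\emph{Step 3}, the removal of the anchor $u_i$. Let $J$ be the interval of directions from $p$ that contains the direction of $u_i-p$ and ends at the points where $\mu_i$ and $\mu_{i+1}$ are attained. Its length is $o(1)$. Put $\mu=\max\{\mu_i,\mu_{i+1}\}$ and $a=\max\{a_i,a_{i+1}\}$. By Definition~\ref{defn:L}, we obtain $L(K,\A,p)$ from $L_1$ by removing the points $x$ with $|x-p|>\mu$ whose directions lie in $J$. By Step 2, the removed points with $|x-p|\leq a$ form a set of area $o(\alpha^3)E$.

On $J$, the radial function of $L_1$ is nondecreasing up to the direction of $u_i-p$, and nonincreasing after it. Hence the directions of the removed points with $|x-p|>a$, if there are any, form an interval containing the direction of $u_i-p$. This direction lies in $I_i$ by \eqref{eq:top}, and the interval contains neither $\nu_i$ nor $\nu_{i+1}$. So the interval lies in $I_i$, and by Lemma~\ref{lem:kite}(a) these points belong to $C(\tau_i(p))$. Together with Step 1, this proves the lemma.
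\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\begin{rem}
For the square, Theorem~\ref{thm:polygons} gives the full robustness $0.0589\ldots$, while its external robustness is $0.0536\ldots$. For every $n\geq4$, the optimal truncation of the regular $n$-gon is, up to the smoothing in Lemma~\ref{lem:fixed}, the rounding of one vertex. The rounding arc has radius $q_n$ times the inradius, and its center is the new center of gravity.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} reduces Conjecture 1 of \cite{DL} to finitely many values of $n$, but our proof of Lemma~\ref{lem:rough} uses compactness and gives no numerical value for $n_0$. By Theorem~\ref{thm:polygons}, a counterexample with $4\leq n<n_0$ cannot be an $n$-gon.
\end{rem}

\begin{prob}
Prove Theorem~\ref{thm:main} with $n_0=4$.
\end{prob}

The case $n=3$ seems to be different. The estimates in Step 2 of the proof of Theorem~\ref{thm:polygons}, which exclude a sideways shift of the center of gravity, need $n\geq4$. For the regular triangle we expect that it is cheaper to cut off also a small part near a second vertex. We have not determined the optimal truncation.

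\begin{prob}
Find the full robustness of the regular triangle, and decide whether it is equal to $\rho_3$.
\end{prob}

\end{document}
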